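# Near-Optimal Information Freshness in Spatial Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Age of information (AoI) measures how old the freshest update at a destination is. In a network of interfering, unreliable links, a stationary randomized policy is known to come within a factor of two of the minimum weighted average age. We show that this factor can be reduced to $1+\varepsilon$, for every $\varepsilon>0$, when interference is governed by the positions of the links in space. The result covers the SINR model with Rayleigh fading and power control, and networks of interfering access points, both at arbitrary user density. Weights, channel qualities and update generation rates are arbitrary, and the benchmark is the best centralized adaptive policy. Our policy is computed in time polynomial in the number of links and the inverse of the worst channel quality. It coordinates links only inside blocks whose diameter does not depend on the network. The key step replaces the links of a block by logarithmically many equivalent ones. We also show that none of our three spatial assumptions can be dropped unless P = NP.

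## I. Introduction

Vehicles, robots and sensors exchange status updates over shared wireless channels, and an update loses value as it gets older. Age of information [2] captures this loss. It is the time since the generation of the freshest update that a destination holds. Interference prevents all links from being refreshed at once, so a scheduler has to decide which destinations will wait.

Talak, Karaman and Modiano [1] studied this problem under general interference constraints. For sources that always have a fresh update, they proved that a stationary randomized policy minimizes peak age and is within a factor of two of the optimal average age. They left open how to minimize average age.

Two obstacles stand in the way. First, stationary policies really do lose a factor of two. On $n$ identical reliable links sharing a channel they give each link age $n$, while round robin gives $(n+1)/2$. Second, the usual lower bound is itself loose by a factor of two. A single link with success probability $\gamma$ has optimal age $1/\gamma$, while the bound gives $(1/\gamma+1)/2$. A near-optimal policy must therefore react to channel outcomes, and it must be compared with the true optimum of a control problem that has exponentially many states.

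We give such a policy for *spatial* networks. In these networks a crowded region supports few successful transmissions, distant links interfere little, and links in nearly the same position interfere in nearly the same way. For every $\varepsilon>0$ we compute, in polynomial time, a policy whose average age is at most $1+\varepsilon$ times the optimum. Sources may be always fresh or may generate updates at random. The policy is local, so network-wide coordination is worth at most a factor $1+\varepsilon$ over coordination within a constant distance.

The proof has three parts. We reserve a few slots for a stationary policy, which bounds the damage done by any lost update. This lets us cut time into frames and space into blocks. A block may still hold arbitrarily many links, on many time scales. We then show that a large group of links on one time scale can imitate, and be imitated by, a bounded number of artificial links with worse channels. What remains of the block has logarithmically many links, each with a bounded number of states, and dynamic programming solves it exactly.

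### A. Literature Survey

For a single shared channel, randomized, Max-Weight and index policies were analyzed in [3]. The guarantee for the first two is a factor of two; see the survey [6]. With random update generation, a factor of four was proved in [5]. Under general interference, [1] gives a factor of two, and [4] gives a factor of four for an age-based policy. Index policies have also been studied in the limit of many users drawn from a fixed set of classes [7].

Among works that model physical interference, [8] designs local access probabilities by stochastic geometry, and [9] optimizes spatially distributed random access. The recent paper [10] gives constant-factor policies for multiple access points, in a model with variable transmission times. We know of no earlier $(1+\varepsilon)$-guarantee for average age in networks with spatial reuse.

The closest approximation schemes are those for data broadcast [11], recharging bandits [12] and pinwheel scheduling [13]. They involve neither spatial interference nor random losses.

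We borrow several ideas. The square-root rule is the one used in [3], [11]. Separating important, numerous and negligible items, and giving the negligible ones a small share of the slots, comes from [11]. Shifted grids are due to [14], and graph partitioning was used for wireless scheduling in [15]. Steering a real system by a simulated one is in the spirit of [16].

### B. Organization

Section II gives the model and Section III states the results. Section IV reduces the problem to frames and blocks, and Section V solves a block. Section VI assembles the policy and proves the main theorem. Section VII concludes. Longer proofs are in the Appendix.

## II. System Model

A network has a set $E$ of $n$ links. Link $e$ has a position in $\mathbb R^d$, a weight $w_e>0$, a generation probability $\lambda_e\in(0,1]$ and a channel quality $\gamma_e\in(0,1]$. Let $\gamma_{\min}=\min_e\gamma_e$.

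An *activation* $m$ is a set of links. Each link in it carries a *mode*, such as a power level and a channel, from a fixed finite set. Modes are retained whenever we take subsets or substitute links, and we leave them out of the notation. Interference is described by numbers $\theta_e(m)\in[0,1]$, with $\theta_e(m)=0$ for $e\notin m$.

In each slot $t=1,2,\dots$ the following happens.

1. Each source generates an update with probability $\lambda_e$, replacing the one it has stored.
2. The scheduler chooses an activation $m(t)$.
3. Each link succeeds with probability $\gamma_e\theta_e(m(t))$, and a success delivers the stored update.

All these draws are independent, given the activation. A link may transmit, and succeed, when it has nothing new to send. The active sources of [1] are the case $\lambda_e=1$. The interference constraints of [1] are the case in which $\theta_e(m)$, for $e\in m$, indicates whether $m$ is feasible.

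The age at the end of slot $t$ is $a_e(t)=t-G_e(t)+1$. Here $G_e(t)$ is the generation slot of the freshest delivered update, or $0$ if there is none. A *window* is a nonempty interval of slots. It is *stale* for $e$ if it contains no generation that is followed, in the same or a later slot of the window, by a success. Then

$$a_e(t)=1+\#\{\text{stale windows ending at }t\}.\tag{1}$$

### A. Scheduling Policies

A policy $\pi$ may randomize, and may use all generations up to slot $t$ and all earlier outcomes. We define

$$A_e(\pi)=\limsup_{N\to\infty}\frac1N\sum_{t=1}^N\mathbb E[a_e(t)],\qquad A(\pi)=\sum_{e}w_eA_e(\pi),\qquad A^*=\inf_\pi A(\pi).$$

*Cells* are the unit cubes of the integer grid, and the distance between cells is the $\ell_\infty$ distance between their indices. The unit of length is ours to choose. We write $e\in Q$ if link $e$ lies in cell $Q$.

A policy is *$L$-local* if the cells are partitioned into sets of diameter at most $L$, and the decisions in each set depend only on events in that set and on random bits. The random bits may be common to the whole network.

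### B. Spatial Interference

An activation is *$k$-sparse* if it has at most $k$ links in each cell.

**Definition 1.** A family of networks is *spatial* if there are a constant $\theta_0>0$ and positive integer functions $\bar k(\eta)$, $\bar R(k,\eta)$, $\bar K(k,\eta)$ such that every network in the family satisfies the following, for all $k\ge1$ and $\eta>0$.

- **(S1)** If $e\in m'\subset m$, then $\theta_e(m')\ge\theta_e(m)$. Each link has a default mode in which $\theta_e(\{e\})\ge\theta_0$.
- **(S2)** Every $m$ has a $\bar k(\eta)$-sparse subset $m'$ with $\sum_{e\in(m\setminus m')\cap Q}\theta_e(m)\le\eta$ in every cell $Q$.
- **(S3)** Let $m$ be $k$-sparse and $e\in m$. If $m'\subset m$ contains all links of $m$ whose cells are within distance $\bar R(k,\eta)$ of the cell of $e$, then $\theta_e(m)\ge\theta_e(m')-\eta$.
- **(S4)** The links of each cell can be split into at most $\bar K(k,\eta)$ *classes* with this property. For every $k$-sparse $m$, every $e\in m$ and every class-preserving injection $\sigma:m\to E$, we have $|\theta_{\sigma(e)}(\sigma(m))-\theta_e(m)|\le\eta$.

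These conditions place no restriction on $w_e$, $\lambda_e$ or $\gamma_e$, and they allow any number of links in a cell.

**Proposition 1.** *Each of the following families is spatial.*

*(a) Bounded density. Cells hold a bounded number of links, (S1) holds, and $\theta_e(m)$ depends only on the links of $m$ within a bounded distance of $e$.*

*(b) Access points. Each link is located at its access point, cells hold a bounded number of access points, and conflicting access points are at bounded distance. For $e\in m$, $\theta_e(m)=1$ if $m$ has no other link of the same or a conflicting access point, and $\theta_e(m)=0$ otherwise.*

*(c) Additive interference. Link $e$ has its transmitter at its position $x_e$ and its receiver at $y_e$, with $|x_e-y_e|\le\ell_{\max}$. For $e\in m$,*

$$\theta_e(m)=\varphi\Big(u(e)+\sum_{e'}u(e',e)\Big),$$

*where the sum is over the other links of $m$ on the channel of $e$. For each choice of modes, $u(e)$ and $u(e',e)$ are fixed nonnegative Lipschitz functions of the endpoints. We require $u(e',e)\ge c_1>0$ for links in the same cell, and $u(e',e)\le c_2(1+|x_e-x_{e'}|)^{-\alpha}$ with $\alpha>d$. The function $\varphi$ is nonincreasing and Lipschitz, $x\varphi(x)\to0$ as $x\to\infty$, and $\varphi(u(e))\ge\theta_0$ in the default mode.*

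*Proof:* See Appendix A. ∎

Part (a) includes $k$-hop interference in geometric graphs of bounded density. For part (c), take a positive, nonincreasing, Lipschitz path gain $g(r)=O(r^{-\alpha})$, such as $\min\{1,r^{-\alpha}\}$. With powers $P_e$ and noise $N_0$, put

$$v(e)=\frac{N_0}{P_e\,g(|x_e-y_e|)},\qquad v(e',e)=\frac{P_{e'}\,g(|x_{e'}-y_e|)}{P_e\,g(|x_e-y_e|)}.$$

The choice $u=v$ makes $\varphi$ a decoding curve in the variable $1/\mathrm{SINR}$. Independent Rayleigh fading with SINR threshold $\beta$ is exactly the choice $u(e)=\beta v(e)$, $u(e',e)=\ln(1+\beta v(e',e))$ and $\varphi(x)=\exp(-x)$.

## III. Minimizing Age in Spatial Networks

We count operations on real numbers. We assume that $\theta$ and the classes in (S4) can be computed in polynomial time, as they can in the examples above.

**Theorem 1.** *Fix a spatial family and $\varepsilon>0$. There are constants $L$ and $c$ such that every network in the family has an $L$-local policy $\pi$ with*

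$$A(\pi)\le(1+\varepsilon)A^*.$$

*The policy, and an estimate of $A^*$ within a factor $1+\varepsilon$, can be computed in $O((n/\gamma_{\min})^c)$ operations. The same bound holds for the work in each slot.*

*Proof:* See Sections IV–VI. ∎

Since $L$ does not depend on the weights, local policies approximate the whole region of achievable ages.

**Corollary 1.** *For every policy $\pi$ with finite ages, there is a random choice of $L$-local policy under which every link $e$ has average age at most $(1+2\varepsilon)A_e(\pi)$.*

*Proof:* Let $\mathcal C$ be the set of vectors that dominate a convex combination of finite age vectors of $L$-local policies, and let $y_e=(1+\varepsilon)A_e(\pi)$. If $y$ were outside the closure of $\mathcal C$, some $w\ge0$ would satisfy $w\cdot y<\inf_{x\in\mathcal C}w\cdot x$. This persists when all weights are raised slightly to make them positive, which contradicts Theorem 1. So $y$ is in the closure, and the claim follows because ages are at least $1$. ∎

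Two common models at unbounded density use a sharp threshold $\beta$, and need not satisfy Definition 1. In the *threshold SINR model*, $\theta_e(m)$ indicates that the SINR is at least $\beta$. In the *protocol model*, it indicates that no other transmitter is within distance $\beta$ of the receiver.

Let $\beta\in[\beta_0,2\beta_0]$, and write $A^*(\beta)$ for the optimal age. In the first model we assume a default signal-to-noise ratio of at least $3\beta_0$. In the second we assume $\beta_0>\ell_{\max}$.

**Corollary 2.** *In both models, for fixed $\varepsilon>0$ and $\zeta\in(0,1/4]$, a policy for threshold $\beta$ with age at most $(1+\varepsilon)A^*((1+\zeta)\beta)$ can be computed in time polynomial in $n/\gamma_{\min}$. Moreover, $\zeta$ can be chosen independently of the network so that this age is at most $(1+\varepsilon)^2A^*(\beta)$ for all $\beta$ outside a set of measure $\varepsilon\beta_0$.*

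*Proof:* We place a smooth model between the two thresholds. See Appendix B. ∎

The three spatial conditions are all needed.

**Theorem 2.** *For each of (S2), (S3) and (S4), there is a family satisfying the other three conditions on which it is NP-hard to approximate $A^*$ within some constant factor above $1$. This holds with $w_e=\lambda_e=\gamma_e=1$.*

*Proof:* The reduction is from three-dimensional matching. See Appendix C. ∎

## IV. Reduction to Frames and Blocks

We prove Theorem 1 with $1+O(\varepsilon)$ in place of $1+\varepsilon$, and we take $1/\varepsilon\ge2$ to be an integer. The constants in $O(\cdot)$ depend only on the family.

### A. A Stationary Policy

For a cell $Q$ and a link $e\in Q$, define

$$s_Q=\sum_{e'\in Q}\sqrt{w_{e'}/\gamma_{e'}},\qquad f_e=\frac{\sqrt{w_e/\gamma_e}}{s_Q},\qquad \tau_e=\frac1{\gamma_ef_e},\qquad \Omega=\sum_Qs_Q^2 .$$

The number $\tau_e\ge1$ is the time scale of link $e$. Direct substitution gives

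$$w_e\tau_e=s_Q^2f_e,\qquad \sum_ew_e\tau_e=\Omega,\qquad \gamma_ew_e\tau_e^2=s_Q^2 .\tag{2}$$

The last identity says that a transmission attempt is worth about the same on every link of a cell.

Let $k_0=\bar k(1)+1$, $L_0=\bar R(1,\theta_0/2)+1$ and $\kappa=\theta_0/(2L_0^d)$. In each slot, the stationary policy $\pi_0$ draws a uniform residue in $\{0,\dots,L_0-1\}^d$. Every nonempty cell whose index has that residue activates one link, choosing $e$ with probability $f_e$ and using its default mode.

**Lemma 1.**

*(a) Every policy has $A_e\ge1/\lambda_e$ for all $e$. Also $A^*\ge\Omega/(2k_0)$.*

*(b) Under $\pi_0$, link $e$ succeeds in each slot with probability at least $\kappa/\tau_e$.*

*(c) Suppose link $e$ succeeds with probability $q$ in each slot, independently across slots and of its updates. Then $\mathbb E[a_e(t)]\le1/\lambda_e+1/q$ and $\mathbb E[a_e(t)^2]\le2(1/\lambda_e+1/q)^2$.*

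*Proof:* See Appendix D. ∎

### B. Frames

We fix the following constants, in this order:

$$H=\varepsilon^{-11},\qquad \eta=\varepsilon/H^2,\qquad k=\bar k(\eta),\qquad M=\text{the power of two in }[1/\eta,2/\eta),$$

$$D=\big\lceil(16^M(k+3)/\eta)^2\big\rceil,\qquad \xi=\frac{\eta}{2kD},\qquad R=\bar R(k,\xi),\qquad L=dR/\varepsilon^2 .$$

Given a shift $r\in\{0,\dots,L-1\}^d$, the cell with index $z$ is a *border cell* if $(z_i-r_i)\bmod L<R$ for some $i$. The other cells form cubes, called *blocks*, at distance greater than $R$ from one another.

For a uniform shift, a given cell is a border cell with probability at most $\varepsilon^2$. We try all shifts and fix one for which the border cells satisfy $\sum s_Q^2\le\varepsilon^2\Omega$.

Let $n_Q$ be the number of links in $Q$. A link $e\in Q$ is *minor* if $Q$ is a border cell, or $f_e<\varepsilon^2/n_Q$, or $\lambda_e\tau_e<\varepsilon^2$. Otherwise it is *major*. By (2) and Lemma 1(a),

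$$\sum_{e\text{ minor}}w_e\tau_e\le2\varepsilon^2\Omega+\varepsilon^2\sum_e\frac{w_e}{\lambda_e}=O(\varepsilon^2)A^*.\tag{3}$$

For a major link, let $T_e$ be the power of two in $[H\tau_e,2H\tau_e)$, and let $T=\max_eT_e$, or $T=1$ if there is no major link.

The *frame problem* runs for $T$ slots. For each major link $e$, these slots are cut into consecutive *frames* of length $T_e$. Count the stale windows contained in a frame, divide by $T_e^2$, and average over the frames of $e$. Call the result $Y_e\in[0,1]$. The cost of a frame policy is

$$J=\sum_{e\text{ major}}\omega_e\,\mathbb E[Y_e],\qquad \omega_e=w_eT_e .$$

Let $J^*$ be its minimum. By (2), $\sum_e\omega_e\le2H\Omega$. Put

$$A_0=\sum_{e\text{ minor}}\frac{w_e}{\lambda_e}+\sum_{e\text{ major}}w_e .$$

**Lemma 2.**

*(a) $A^*\ge A_0+J^*$.*

*(b) Let $\psi$ be a frame policy of cost $J$. Reserve each slot independently with probability $\varepsilon$, and use $\pi_0$ in the reserved slots. Run $\psi$ on the other slots, showing it only the events in those slots and restarting it after every $T$ of them. The resulting policy has age at most $(1+O(\varepsilon))(A_0+J)+O(\varepsilon)A^*$.*

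*Proof:* For (a), cut time into periods of $T$ slots. Given the past, any policy acts as a frame policy during a period. By (1), the sum of $a_e(t)-1$ over the period is at least $T\,T_eY_e$. Weight and sum over the major links, and use Lemma 1(a) for the minor ones. Part (b) is proved in Appendix E. ∎

### C. Blocks

Take the classes of (S4) for the parameters $(k,\xi)$. Let $m$ be a $k$-sparse set of major links in one block. For $e\in m$ put

$$\theta^-_e(m)=\min_\sigma\theta_{\sigma(e)}(\sigma(m))-\xi ,$$

where $\sigma$ ranges over class-preserving injections. Let $\hat\theta_e(m)=\theta_e^-(m)$ if this number is at least $\eta/k$. Otherwise, and for $e\notin m$, let $\hat\theta_e(m)=0$.

The values $\hat\theta$ are unchanged when links are replaced by links of the same class. By (S4), $\theta_e(m)-2\xi\le\theta_e^-(m)\le\theta_e(m)-\xi$. Hence

$$\hat\theta_e(m)\ge\theta_e(m)-2\eta/k .\tag{4}$$

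Now let $\bar m$ be a $k$-sparse set of major links in the whole network, whose part in this block is $m$. By (S1) and (S3), $\theta_e^-(m)\le\theta_e(\bar m)\le\theta_e^-(m)+2\xi$. Since $2\xi=\eta/(kD)$, we get

$$\theta_e(\bar m)\ge\hat\theta_e(m),\qquad\text{and}\qquad\theta_e(\bar m)\le(1+1/D)\,\hat\theta_e(m)\ \text{ if }\hat\theta_e(m)>0 .\tag{5}$$

The *block problem* of a block $B$ is the frame problem for its major links, with $k$-sparse activations and success probabilities $\gamma_e\hat\theta_e(m)$. Let $J_B$ be its optimal cost. Sums over $e\in B$ will always range over major links.

**Lemma 3.** $\sum_BJ_B\le J^*+12H^2\eta\,\Omega$.

*Proof:* We control all block problems together by simulating an optimal frame policy. When it asks for $m$, we take the subset $m'$ given by (S2), and each block activates its major links in $m'$.

For a major link, we draw the outcome shown to the simulated policy with probability $\gamma_e\theta_e(m)$, coupled monotonically to the outcome in the block problem. The events of minor links are simulated. The chance of a simulated success without an actual one is $\gamma_e(\theta_e(m)-\hat\theta_e)^+$. By (S1), (S2) and (4), the numbers $(\theta_e(m)-\hat\theta_e)^+$ sum to at most $\eta+k\cdot2\eta/k=3\eta$ over the major links of each cell.

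A lost success makes at most $T_e^2$ further windows in its frame stale. By (2), it raises the cost by at most

$$w_eT_e^2/T\le4H^2s_Q^2/(\gamma_eT).$$

Summing over slots and cells bounds the expected increase by $12H^2\eta\Omega$. Seen from any one block, this procedure is a randomized policy for its block problem, so its cost there is at least $J_B$. ∎

## V. Minimizing Age within a Block

### A. Stages

We first give each link a bounded number of states. Divide each frame of link $e$ into $M_e=\min\{M,T_e\}$ *stages* of length $\ell_e=T_e/M_e$. A stage contains an update with probability $p_e=1-(1-\lambda_e)^{\ell_e}$. Round $p_e$ down to a multiple $\hat p_e$ of $\eta/M$.

Call $\mu_e=1/\gamma_e$ the *mass* of link $e$. By (2),

$$\omega_e=\frac{s_Q^2\rho_e}{T_e}\,\mu_e,\qquad\rho_e=(T_e/\tau_e)^2\in[H^2,4H^2).$$

Round $\rho_e$ down to a multiple $\hat\rho_e$ of $\eta H^2$, and let $\hat\omega_e$ be the resulting weight. Then $(1-\eta)\omega_e\le\hat\omega_e\le\omega_e$.

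The *staged problem* has the same activations and success probabilities as the block problem, but each stage of a link is summarized by two bits.

- The *generation bit* is $1$ with probability $\hat p_e$, independently, and is revealed as the stage begins.
- The *success bit* becomes $1$ when the link succeeds during the stage.

The *record* of a link is its string of bits in the current frame. An interval of stages is stale if it has no generation bit $1$ followed, in the same or a later stage of the interval, by a success bit $1$.

Let $\hat Y_e\in[0,1]$ be the number of stale intervals in a frame, divided by $M_e^2$ and averaged over frames. The cost is $\sum_{e\in B}\hat\omega_e\mathbb E[\hat Y_e]$, and its minimum is $\hat J_B$. Turning a success bit from $0$ to $1$ never increases $\hat Y_e$.

**Lemma 4.**

*(a) $\hat J_B\le J_B+2\eta\sum_{e\in B}\omega_e$.*

*(b) Generation bits with the required law can be produced causally from the true updates of a link, so that $Y_e\le\hat Y_e+3\eta$ on every sample path. This remains true if some successes are left out of the record.*

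*Proof:* See Appendix F. ∎

### B. Replacing Many Links by a Few

Put two major links in the same *group* if they have the same class and the same values of $T_e$, $\hat\rho_e$ and $\hat p_e$. In the staged problem, the links of a group differ only in their masses, and $\hat\omega_e=\nu\mu_e$ for a common $\nu$.

Consider a group with more than $2D$ links and total mass $\mu$. We keep its $D$ links of largest mass, and call the others *small*. We replace the small links by $D$ artificial links of the same group, called *proxies*, which share their total mass equally. A proxy of mass $\mu'$ has channel quality $1/\mu'$ and weight $\nu\mu'$.

There are more than $D$ small links, each of mass at least $1$, so the channel quality of a proxy is at most $1$. Every small link and every proxy has mass at most $\mu/D$. Groups with at most $2D$ links are kept whole. The kept links and the proxies form the *kernel* of the block.

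The reason for this construction is that an attempt on any link serves expected mass $\mu_e\gamma_e\hat\theta=\hat\theta$, whatever the link. The following rule turns this into an imitation that works in both directions.

Let $U$ and $V$ be the small links and the proxies of one group, in either order. Call a link *pending* if its success bit for the current stage is still $0$.

> **Mirroring rule.** In each slot, go through the activated links of $U$ that are pending and have $\hat\theta>0$. Replace each by an unused pending link of $V$ with the same record, if there is one, and record the outcome of that link. Then replace all remaining activated links of $U$ by arbitrary unused links of $V$, and do not record their outcomes.

At most $k$ links of $U$ are activated in a slot, and $|V|\ge D\ge k$, so the rule can always be carried out. It leaves all values $\hat\theta$ in the block unchanged.

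**Lemma 5.** *Let any causal policy activate links of $U$, which evolve as in the staged problem, and let $V$ follow by mirroring. Suppose that $V$ receives generation bits as in the staged problem. Suppose also that, given the past, its recorded attempts succeed independently, with probabilities between $\gamma_e\hat\theta$ and $(1+1/D)\gamma_e\hat\theta$. Then*

$$\Big|\sum_{e\in U}\hat\omega_e\mathbb E[\hat Y_e]-\sum_{e\in V}\hat\omega_e\mathbb E[\hat Y_e]\Big|\le\eta\,\nu\mu .$$

*Proof:* We show that, for each possible record, the two sets carry nearly the same mass with that record. See Appendix G. ∎

### C. Solving the Kernel

Let $J_B^{\rm ker}$ be the optimal cost of the staged problem on the kernel, and let $n_B$ be the number of links in $B$.

**Lemma 6.**

*(a) $J_B^{\rm ker}\le\hat J_B+\eta\sum_{e\in B}\omega_e$.*

*(b) $J_B^{\rm ker}$ and an optimal kernel policy can be computed in $O((n_B/\gamma_{\min})^c)$ operations, where $c$ depends only on $\varepsilon$ and the family.*

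*(c) This policy has cost at most $J_B^{\rm ker}$ even if the success probabilities are raised in a manner that depends on the past, provided the outcomes in a slot remain conditionally independent.*

*Proof:* (a) Run an optimal staged policy, simulate the small links, and mirror them onto the proxies. The kept links evolve as before. Unrecorded successes can only lower the true cost of the proxies. Now apply Lemma 5 to each group.

(b) A major link has $\tau_e\le n_B/(\varepsilon^2\gamma_{\min})$. So the longest frame in the block satisfies $T_B\le2Hn_B/(\varepsilon^2\gamma_{\min})$. All frame lengths divide $T_B$, so it suffices to solve $T_B$ slots and repeat.

The number of groups is at most

$$L^d\,\bar K(k,\xi)\,(\log_2T_B+1)\,(3/\eta+1)\,(M/\eta+1).$$

Each group has at most $2D$ kernel links. Hence the kernel has $n'\le c'\log_2T_B$ links, for a constant $c'$.

A state consists of the slot number and the current records, and costs are charged when frames end. There are at most $T_B4^{Mn'}$ states, with at most $4^{n'}$ successors for each action. Both numbers are polynomial in $T_B$.

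An activation has at most $kL^d$ links. So there are polynomially many actions, and each value of $\hat\theta$ is a minimum over polynomially many injections. Backward induction gives the claim.

(c) The available actions and the transition probabilities do not depend on the records. The transitions are monotone in the success bits, and the costs are nonincreasing in them. By backward induction, the optimal cost-to-go is nonincreasing in the success bits.

Raising independent success probabilities therefore cannot raise the expected value of the next charge plus the next cost-to-go. So the cost already charged plus the cost-to-go is a supermartingale. ∎

## VI. Performance Bound for the Block Policy

We can now state the policy.

> **Block policy.**
>
> 1. Reserve each slot with probability $\varepsilon$, using common random bits. In reserved slots use $\pi_0$. The next two steps apply to the other slots, as in Lemma 2(b).
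> 2. Each block runs its optimal kernel policy. Kept links supply their true outcomes, and generation bits produced by Lemma 4(b). Proxies are simulated.
> 3. The activations of the proxies are mirrored onto the small links, whose generation bits are also produced by Lemma 4(b).

*Proof of Theorem 1:* Steps 2 and 3 define a frame policy $\psi$, which always activates a $k$-sparse set of major links.

By (5), a kept link succeeds with probability at least $\gamma_e\hat\theta$, whatever the other blocks do. So by Lemma 6(c), the records of the kernel of $B$ have cost at most $J_B^{\rm ker}$. By (5) again, Lemma 5 applies with the proxies as $U$ and the small links as $V$. Therefore

$$\sum_{e\in B}\hat\omega_e\mathbb E[\hat Y_e]\le J_B^{\rm ker}+\eta\sum_{e\in B}\omega_e .$$

Lemma 4(b) gives $\omega_eY_e\le\hat\omega_e\hat Y_e+4\eta\omega_e$. Since $\sum_e\omega_e\le2H\Omega$, it follows that

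$$J(\psi)\le\sum_BJ_B^{\rm ker}+10H\eta\,\Omega .\tag{6}$$

In the other direction, Lemmas 6(a), 4(a) and 3 give

$$\sum_BJ_B^{\rm ker}\le J^*+(6H+12H^2)\eta\,\Omega .\tag{7}$$

Both error terms are $O(\varepsilon)A^*$, because $H^2\eta=\varepsilon$ and $\Omega\le2k_0A^*$.

Let $\hat A=A_0+\sum_BJ_B^{\rm ker}$. By (7) and Lemma 2(a), $\hat A\le(1+O(\varepsilon))A^*$. By (6) and Lemma 2(b), the block policy $\pi$ satisfies

$$A^*\le A(\pi)\le(1+O(\varepsilon))\hat A+O(\varepsilon)A^*\le(1+O(\varepsilon))A^* .$$

So $\pi$ is near-optimal, and $\hat A$ is the required estimate.

Each block uses only its own events and the common bits, and each border cell uses only random bits. Hence $\pi$ is $L$-local. Lemma 6(b) bounds the computation, and each slot needs only a table lookup and the mirroring rule. ∎

The choice of shift is the only step that compares data from different blocks. A uniformly random shift gives the same guarantee in expectation.

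## VII. Conclusion

In spatial wireless networks, the factor of two for average age can be replaced by $1+\varepsilon$. This holds against all centralized adaptive policies, at any user density, with lossy links and random update generation. It is achieved in polynomial time by a policy that coordinates over a bounded distance.

The result is not a practical protocol, since our bound on the exponent $c$ is at least exponential in a power of $1/\varepsilon$. The running time is polynomial in $1/\gamma_{\min}$ rather than in its logarithm, and the constants depend on the maximum link length. Removing these dependences remains open, as does a comparable theorem for the FIFO-buffered sources of [1].

## References

[1] R. Talak, S. Karaman and E. Modiano, "Optimizing information freshness in wireless networks under general interference constraints," arXiv:1803.06467, 2018.

[2] S. Kaul, R. Yates and M. Gruteser, "Real-time status: How often should one update?" *Proc. IEEE INFOCOM*, 2012.

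[3] I. Kadota, A. Sinha, E. Uysal-Biyikoglu, R. Singh and E. Modiano, "Scheduling policies for minimizing age of information in broadcast wireless networks," *IEEE/ACM Trans. Netw.*, 2018.

[4] R. Talak, I. Kadota, S. Karaman and E. Modiano, "Scheduling policies for age minimization in wireless networks with unknown channel state," *Proc. IEEE ISIT*, 2018.

[5] I. Kadota and E. Modiano, "Minimizing the age of information in wireless networks with stochastic arrivals," *Proc. ACM MobiHoc*, 2019.

[6] R. D. Yates, Y. Sun, D. R. Brown, S. K. Kaul, E. Modiano and S. Ulukus, "Age of information: An introduction and survey," *IEEE J. Sel. Areas Commun.*, 2021.

[7] A. Maatouk, S. Kriouile, M. Assaad and A. Ephremides, "On the optimality of the Whittle's index policy for minimizing the age of information," *IEEE Trans. Wireless Commun.*, 2021.

[8] H. H. Yang, A. Arafa, T. Q. S. Quek and H. V. Poor, "Optimizing information freshness in wireless networks: A stochastic geometry approach," arXiv:2002.08768, 2020.

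[9] N. Jones and E. Modiano, "Minimizing age of information in spatially distributed random access wireless networks," arXiv:2212.03998, 2022.

[10] A. R. Rajagopalan, J. Ni and V. Tripathi, "Optimizing information freshness for wireless local area networks with multiple APs," arXiv:2604.23796, 2026.

[11] C. Kenyon, N. Schabanel and N. Young, "Polynomial-time approximation scheme for data broadcast," *Proc. ACM STOC*, 2000.

[12] R. Kleinberg and N. Immorlica, "Recharging bandits," *Proc. IEEE FOCS*, 2018.

[13] R. Kleinberg and A. Mishra, "NP-hardness and a PTAS for the pinwheel problem," arXiv:2604.13974, 2026.

[14] D. S. Hochbaum and W. Maass, "Approximation schemes for covering and packing problems in image processing and VLSI," *J. ACM*, 1985.

[15] K. Jung and D. Shah, "Low delay scheduling in wireless network," *Proc. IEEE ISIT*, 2007.

[16] Y. Hong, Q. Xie, Y. Chen and W. Wang, "Restless bandits with average reward: Breaking the uniform global attractor assumption," arXiv:2306.00196, 2023.

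[17] E. Petrank, "The hardness of approximation: Gap location," *Computational Complexity*, vol. 4, pp. 133–157, 1994.

[18] U. Feige, L. Lovász and P. Tetali, "Approximating min sum set cover," *Algorithmica*, 2004.

## Appendix

### A. Proof of Proposition 1

In (a), take $m'=m$ in (S2) and one class for each link in (S4).

In (b), take one class for each access point. For (S2), delete all links of any access point that has two or more links in $m$. These links have $\theta_e(m)=0$. In both (a) and (b), conditions (S1) and (S3) are immediate.

In (c), (S1) is immediate. If a cell has $j$ active links on one channel, their values of $\theta$ sum to at most $j\varphi(c_1(j-1))$, which tends to $0$. Deleting the links of every cell and channel for which $j$ is large gives (S2).

In a $k$-sparse activation, the cells at distance greater than $R$ add at most

$$O\Big(k\sum_{i>R}i^{d-1-\alpha}\Big)=O(kR^{d-\alpha})$$

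to the argument of $\varphi$. Since $\varphi$ is Lipschitz, this gives (S3).

For (S4), take a grid of small mesh $h$, and classify the links of a cell by the grid cubes containing their two endpoints. Link lengths are bounded, so the number of classes depends only on $h$. A class-preserving injection changes each of the at most $k(2R+1)^d$ nearby terms by $O(h)$. So it changes $\theta$ by $O(kR^dh+kR^{d-\alpha})$. Choose $R$ large and then $h$ small. ∎

### B. Proof of Corollary 2

If $\theta\ge\theta'$ everywhere, then any policy for $\theta'$ can be run on $\theta$ by ignoring each success with probability $1-\theta'/\theta$. No age increases. In particular, $A^*(\beta)$ is nondecreasing.

Write $\theta^\beta$ for the model with threshold $\beta$. We construct a model $\tilde\theta$ of type (c) with $\theta^{(1+\zeta)\beta}\le\tilde\theta\le\theta^\beta$.

- In the SINR model, take $u=v$. Let $\varphi$ fall linearly from $1$ at $1/((1+\zeta)\beta)$ to $0$ at $1/\beta$.
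- In the protocol model, take $u(e)=0$ and $\varphi(x)=(1-x)^+$. Let $u(e',e)$ fall linearly from $1$ to $0$ as $|x_{e'}-y_e|$ goes from $\beta$ to $(1+\zeta)\beta$. Use cells of diameter less than $\beta_0-\ell_{\max}$.

Theorem 1 applied to $\tilde\theta$ proves the first claim.

For the second, note that $\theta^{\beta_0}$ satisfies (S2), which is the only condition used in Lemma 1(a). Thus $A^*(\beta_0)\ge\max\{\Omega/(2k_0),\sum_ew_e/\lambda_e\}$.

Applying $\pi_0$ to the smooth model between the thresholds $2.5\beta_0$ and $3\beta_0$ gives $A^*(2.5\beta_0)\le\sum_ew_e/\lambda_e+\Omega/\kappa$. Hence $F=\ln A^*$ increases by at most a constant $C$ on $[\beta_0,2.5\beta_0]$. Therefore

$$\int_{\beta_0}^{2\beta_0}\big[F((1+\zeta)\beta)-F(\beta)\big]\frac{d\beta}\beta\le C\ln(1+\zeta)\le C\zeta .$$

The bracket is nonnegative. So it exceeds $\ln(1+\varepsilon)$ only on a set of measure at most $2\beta_0C\zeta/\ln(1+\varepsilon)$. This is at most $\varepsilon\beta_0$ for small $\zeta$. ∎

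### C. Proof of Theorem 2

We use the following theorem of Petrank [17]. There is a constant $b\in(0,1)$ such that, given a system of triples on $3q$ elements, it is NP-hard to distinguish these two cases:

- some $q$ of the triples are disjoint;
- every set of disjoint triples has size at most $(1-b)q$.

We may assume that every element lies in a triple. Summing uncovered elements over time, as we do below, follows the hardness proof for min-sum set cover [18].

Make each element a link, and call an activation feasible if it is contained in a triple. In the first case, cycling through the $q$ disjoint triples gives age $3q(q+1)/2$.

In the second case, any $q$ triples leave at least $bq$ links uncovered. Indeed, if we list them, at most $(1-b)q$ are disjoint from all earlier ones, and each of the others adds at most two links.

Let $U_j$ be the number of links with no success in the last $j$ slots. Then $U_j\ge3(q-j)$ for $j<q$, and $U_{q+i}\ge bq-3i$ for $i\ge0$. By (1), the total age in every slot $t\ge2q$ is at least

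$$\sum_{j=0}^{2q}U_j\ge\frac{3q(q+1)}2+\frac{b^2q^2}6 .$$

The ratio between the two cases is at least $1+b^2/18$.

If all links are placed in one cell, then (S1), (S2) and (S3) hold. If each link has its own cell, then (S1), (S2) and (S4) hold.

It remains to drop (S2). Use one cell and $q^2$ copies of each link. Call an activation feasible if it consists of copies of the elements of one triple, or if it has at most $q$ links. Conditions (S1) and (S3) hold. Condition (S4) holds with one class if $k\le q$, and with $3q^3<3k^3$ singleton classes otherwise.

Both age bounds are multiplied by $q^2$. The small activations reduce the lower bound by at most $\sum_{j\le2q}jq=O(q^3)$, so a constant gap remains for large $q$. ∎

### D. Proof of Lemma 1

(a) A window without a generation is stale. So (1) gives $\mathbb E[a_e(t)]\ge\sum_{j=0}^t(1-\lambda_e)^j$, which tends to $1/\lambda_e$.

Let link $e$ have $n_e$ successes in $N$ slots. Slot $0$ and these successes start $n_e+1$ runs that partition $\{0,\dots,N\}$. With $a_e(0)=1$, the ages in a run of length $g$ sum to at least $g^2/2$. By the Cauchy–Schwarz and Jensen inequalities,

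$$1+\sum_{t=1}^N\mathbb E[a_e(t)]\ge\frac{N^2}{2(\mathbb E[n_e]+1)} .$$

By (S2), $\sum_{e\in Q}\theta_e(m)\le k_0$ for every $m$. Hence $\sum_{e\in Q}\mathbb E[n_e]/\gamma_e\le k_0N$. Cauchy–Schwarz now gives

$$\sum_{e\in Q}\frac{w_e}{\mathbb E[n_e]+1}\ge\frac{s_Q^2}{k_0N+\sum_{e\in Q}1/\gamma_e}.$$

Combine the two displays, divide by $N$, sum over cells, and let $N\to\infty$.

(b) Link $e$ is activated with probability $f_e/L_0^d$. All other active links are then at distance at least $L_0$. By (S1) and (S3), $\theta_e\ge\theta_0/2$.

(c) Look back to the last success, and from there to the last generation. This shows that $a_e(t)$ is stochastically at most $X+X'-1$, where $X$ and $X'$ are geometric on $\{1,2,\dots\}$ with parameters $q$ and $\lambda_e$. Use $\mathbb E[X^2]\le2/q^2$, the same bound for $X'$, and Minkowski's inequality. ∎

### E. Proof of Lemma 2(b)

Let $b_e(t)\ge a_e(t)$ be the age that link $e$ would have if only successes in reserved slots counted. Lemma 1(c) applies to $b_e$ with $q\ge\varepsilon\kappa/\tau_e$.

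A minor link therefore has $A_e\le1/\lambda_e+\tau_e/(\varepsilon\kappa)$. By (3), the weighted sum of the second terms is $O(\varepsilon)A^*$.

Now fix a major link. Since $1/\lambda_e\le\tau_e/\varepsilon^2$,

$$\mathbb E[b_e(t)^2]\le\frac{8\tau_e^2}{\kappa^2\varepsilon^4}.\tag{8}$$

Let $t_1<t_2<\cdots$ be the unreserved slots, and let $t_0=0$. Slot $t_i$ is step $i$ of the repeated frame policy. The gaps $g_i=t_{i+1}-t_i$ are i.i.d. and independent of all events seen by $\psi$. They satisfy $\mathbb E[g_i^2]=(1+\varepsilon)/(1-\varepsilon)^2$.

Let $x(i)$ be the number of stale windows of steps that end at $i$ and lie in the frame of $i$. Let $i_0$ be the first step of that frame. For $t_i\le t<t_{i+1}$, put $s(t)=t-t_{i_0}+1$. We claim that

$$a_e(t)\le\big(t_{i+1}-t_{i-x(i)}\big)+b_e(t)\,\mathbf 1\{b_e(t)>s(t)\}.\tag{9}$$

If the window $[i_0,i]$ is not stale, then neither is $[i-x(i),i]$, and the first term bounds $a_e(t)$. Otherwise $i-x(i)=i_0-1$, so the first term is at least $s(t)$. In that case either $a_e(t)\le s(t)$, or $b_e(t)\ge a_e(t)>s(t)$. This proves (9).

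Summed over $t_i\le t<t_{i+1}$, the first term of (9) equals $g_i(g_i+\dots+g_{i-x(i)})$. Its mean is at most $\mathbb E[g_i^2]\,(1+\mathbb E[x(i)])$. The average of $\mathbb E[x(i)]$ over $T$ steps is $T_e\mathbb E[Y_e]$, and $N$ slots contain at most $N$ steps.

Put $h=\tau_e/\varepsilon^5$. The second term of (9) is at most $h\,\mathbf 1\{s(t)<h\}+b_e(t)^2/h$. At most $\lceil N/T_e\rceil$ frames begin in the first $N$ slots, and each has fewer than $h$ slots with $s(t)<h$. By (8), the long-run mean of the second term is at most

$$\frac{h^2}{T_e}+\frac{8\tau_e^2}{\kappa^2\varepsilon^4h}\le\varepsilon\tau_e+\frac{8\varepsilon\tau_e}{\kappa^2}.$$

The slots before $t_1$ do not affect the long-run average. Hence

$$A_e\le(1+O(\varepsilon))\big(1+T_e\mathbb E[Y_e]\big)+O(\varepsilon)\tau_e .$$

Multiply by $w_e$, sum, and use $\sum_ew_e\tau_e=\Omega\le2k_0A^*$. ∎

### F. Proof of Lemma 4

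(a) We solve the staged problem by simulating an optimal policy for the block problem. Randomly raise some generation bits from $0$ to $1$, so that each becomes $1$ with probability $p_e$. Then sample the updates of each stage conditionally on its new bit, and show them to the simulated policy one slot at a time. These updates have the correct law.

A frame contains a raised bit with probability at most $M\cdot\eta/M=\eta$. Consider a frame with no raised bit. If $\ell_e=1$, its stale windows and stale intervals coincide.

If $\ell_e>1$, then $M_e=M$. A stale interval of stages $[i,j]$ with $i<j$ gives $\ell_e^2$ stale windows that start in stage $i$ and end in stage $j$. There are only $M$ intervals with $i=j$.

In both cases $\mathbb E[\hat Y_e]\le\mathbb E[Y_e]+1/M+\eta$, which proves (a).

(b) If $\ell_e=1$, let the bit indicate an update in that slot. If $\ell_e>1$, let it indicate an update in the preceding stage, and use an independent coin of bias $p_e$ for the first stage of each frame. Then keep each $1$ with probability $\hat p_e/p_e$. The policy sees updates only through these bits, and successes do not depend on updates. So the bits have the required law given the past.

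If $\ell_e=1$, then clearly $Y_e\le\hat Y_e$.

Let $\ell_e>1$, and consider a stale window that starts in stage $i$ and ends in stage $j\ge i+3$. Then the interval of stages $[i+2,j-1]$ is stale. Otherwise, an update in a stage after $i$ would be followed by a success in a stage before $j$, and both would lie inside the window.

Each pair $(i,j)$ accounts for at most $\ell_e^2$ windows, and at most $3M$ pairs have $0\le j-i\le2$. Thus $Y_e\le\hat Y_e+3/M$. The argument uses only recorded successes. ∎

### G. Proof of Lemma 5

Fix a frame. For a bit string $x$, let $u(x)$ be the total mass of the links of $U$ whose final record begins with $x$. Define $v(x)$ in the same way for $V$. Let

$$\Delta_j=\max_{|x|=j}\mathbb E|u(x)-v(x)| .$$

The two sets have equal mass, so $\Delta_0=0$. Each set has mass at most $\mu$, and each of its links has mass at most $\mu/D$. So each set satisfies $\sum_e\mu_e^2\le\mu^2/D$. We show that

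$$\Delta_{j+1}\le2\Delta_j+(k+3)\mu/\sqrt D .\tag{10}$$

*The next bit is a generation bit.* Given the past, the bits are independent with the common mean $\hat p$. Hence $u(x1)-\hat p\,u(x)$ and $v(x1)-\hat p\,v(x)$ have second moments at most $\mu^2/D$. This gives $\mathbb E|u(x1)-v(x1)|\le\Delta_j+2\mu/\sqrt D$. The same holds for $x0$.

*The next bit is a success bit.* Consider the attempts during this stage on pending links of $U$ with prefix $x$. Let $S_U$ be the sum of their values $\hat\theta$, and let $Z$ indicate the success of an attempt.

Since $\mu_e\gamma_e=1$, an attempt contributes $\mu_eZ$ to $u(x1)$, with conditional mean $\hat\theta$. So $N_U=u(x1)-S_U$ is a sum of martingale differences. A link succeeds at most once while pending, and therefore

$$\mathbb E[N_U^2]\le\mathbb E\Big[\sum_{\text{attempts}}\mu_e^2Z\Big]\le\sum_{e\in U}\mu_e^2\le\mu^2/D .$$

Now consider the recorded attempts on links of $V$ with prefix $x$. Let $S_V$ be the sum of their values $\hat\theta$, and let $S_V'$ be the sum of the conditional means of $\mu_eZ$. In the same way, $N_V=v(x1)-S_V'$ has second moment at most $\mu^2/D$.

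By hypothesis, $0\le S_V'-S_V\le S_V'/D$. Also $\mathbb E[S_V']=\mathbb E[v(x1)]\le\mu$. Hence

$$W=|N_U|+|N_V|+(S_V'-S_V)\qquad\text{satisfies}\qquad\mathbb E[W]\le3\mu/\sqrt D .$$

Mirroring guarantees $S_V\le S_U$, so $v(x1)\le u(x1)+W$. For the reverse inequality there are two cases.

- If every attempt with $\hat\theta>0$ found a match, then $S_V=S_U$, and so $u(x1)\le v(x1)+W$.
- Otherwise, at some moment fewer than $k$ links of $V$ with prefix $x$ were pending. Then $v(x0)\le k\mu/D$, and so $u(x1)-v(x1)\le u(x)-v(x)+k\mu/D$.

In both cases,

$$|u(x1)-v(x1)|\le|u(x)-v(x)|+W+k\mu/D .$$

Finally, $|u(x0)-v(x0)|\le|u(x)-v(x)|+|u(x1)-v(x1)|$. Taking expectations proves (10).

A full record has at most $2M$ bits. By (10), $\mathbb E|u(x)-v(x)|\le4^M(k+3)\mu/\sqrt D$ for each of the at most $4^M$ full records.

In this frame, the cost of $U$ is $\nu\sum_xu(x)y(x)$, where $y(x)\in[0,1]$ is the normalized number of stale intervals in $x$. The same formula holds for $V$. The expected costs therefore differ by at most

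$$\nu\,16^M(k+3)\mu/\sqrt D\le\eta\,\nu\mu .$$

Averaging over frames completes the proof. ∎
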